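# A SHORT PROOF OF CONVERGENCE FOR FULLY NON-LINEAR PARABOLIC EQUATIONS ON COMPACT HERMITIAN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorems of Phong and Tô on flows admitting a parabolic $C$-subsolution. Besides classical regularity theory, it consists of one measure estimate and one maximum principle computation. It also yields a necessary and sufficient condition for convergence.

## 1 Introduction

The subsolutions of Guan [Gb] and Székelyhidi [Sz] account for the solvability of a large class of fully non-linear elliptic equations on compact manifolds. Their parabolic counterpart is due to Phong and Tô [PT], whose two convergence theorems cover the Chern-Ricci flow, the $J$-flow, and many Hessian flows. The proof in [PT] is long. It goes through a dichotomy for subsolutions, a second order estimate split into several cases, and a blow-up argument ending in the Liouville theorems of Dinew-Kołodziej [DK] and Székelyhidi. The purpose of this paper is to give a proof which needs none of these three devices.

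Let $(X,\alpha)$ be a compact connected Hermitian manifold of dimension $n$, $\chi$ a smooth real $(1,1)$-form, and $\psi$ a smooth function. Write $A[u]=\alpha^{-1}(\chi+i\partial\bar\partial u)$, and let $\lambda[u]=(\lambda_1\geq\dots\geq\lambda_n)$ be its eigenvalues. The flow in question is
$$
\partial_tu=F(A[u])-\psi,\qquad u(\cdot,0)=u_0, \tag{1.1}
$$
where $F(A)=f(\lambda(A))$. The function $f$ is smooth and symmetric on an open symmetric convex cone $\Gamma\subset\mathbf R^n$ containing the positive orthant $\Gamma_n$, and it satisfies:

1. $f$ is concave, and $f_i=\partial f/\partial\lambda_i>0$ for each $i$;
2. $f$ tends to $-\infty$ at $\partial\Gamma$;
3. $\lim_{s\to\infty}f(s\lambda)>\sigma$ whenever $\lambda\in\Gamma$ and $\sigma<\sup_\Gamma f$.

A Hermitian matrix is *admissible* if its eigenvalues lie in $\Gamma$, and a $C^2$ function $u$ is admissible if $A[u]$ is admissible everywhere. The limits $\lim_{s\to\infty}f(\lambda+se_i)$, $\lambda\in\Gamma$, are either all infinite or all finite [Tr]. These are called the *unbounded* and the *bounded* case.

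**Definition 1** ([PT]). An admissible $\underline u\in C^{2,1}(X\times[0,\infty))$ is a *parabolic $C$-subsolution* if, for some $\delta,K>0$ and at all points, every pair $(\mu,\tau)$ with
$$
f(\lambda[\underline u]+\mu)-\partial_t\underline u+\tau=\psi,\qquad \mu+\delta(1,\dots,1)\in\Gamma_n,\qquad \tau>-\delta
$$
satisfies $|\mu|+|\tau|<K$.

As in the estimates of [PT], the $C^{2,1}$ norm of $\underline u$ is understood to be finite. We shall use only a lower bound for $\underline u$, and only in case (b) below, where it cannot be omitted (see §4.2). Let $\tilde u$ denote $u$ minus its mean value with respect to $\alpha^n$. The main theorems of [PT] are the following.

**Theorem 1.** *In the unbounded case, the flow (1.1) has a smooth solution for all $t>0$, whatever the admissible data $u_0$. Moreover $\tilde u$ converges in $C^\infty$ to a solution of*
$$
F(A[u_\infty])=\psi+c \tag{1.2}
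$$
*for some constant $c$.*

**Theorem 2.** *In the bounded case, let $\underline u$ be a parabolic $C$-subsolution and let $u_0$ be admissible. Then (1.1) has a smooth solution for all $t>0$. Its normalization $\tilde u$ converges in $C^\infty$ to a solution of (1.2), for some constant $c$, under either of the following hypotheses:*

*(a) $\partial_t\underline u\geq\sup_X(F(A[u_0])-\psi)$;*

*(b) there are a function $h(t)$ with $h'\leq0$ and constants $C_1,C_2>0$ such that, at all times,*
$$
\sup_X(u-h-\underline u)\geq0,\qquad \sup_X(u-h)\leq-C_1\inf_X(u-h)+C_2 .
$$

We obtain both from a single statement, which involves only time-independent subsolutions.

**Definition 2.** An admissible $v\in C^2(X)$ is a *subsolution at level $b\in\mathbf R$* if, for some $R>0$, we have $F(A[v]+Q)>\psi+b$ at every point and for every Hermitian $Q\geq0$ with $\operatorname{tr}Q=R$.

This is a matrix form of Székelyhidi's condition for the equation $F=\psi+b$. It remains true when $b$ is lowered.

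**Theorem 3.** *For any $f$ satisfying (1)–(3) and any admissible $u_0$, the flow (1.1) has a smooth solution for all $t>0$. Set*
$$
c=\liminf_{t\to\infty}\ \frac1t\min_Xu(\cdot,t). \tag{1.3}
$$
*Then $u-ct$ converges in $C^\infty$ to an admissible solution of (1.2) if and only if there is a subsolution at level $c$.*

The proof runs as follows. A measure estimate for supersolutions, applied to $u$, shows that $u-ct$ is bounded. The same estimate, applied to an extrapolation of two time translates of $u$, shows that $u-ct$ is equicontinuous. The maximum principle gives $\lambda_1\leq C(1+\sup|\nabla u|^2)$, and equicontinuity makes the right hand side small compared with $\sup\lambda_1$. On a finite time interval, equicontinuity is automatic.

Several of these ideas have antecedents. The measure estimate is the Alexandrov-Bakelman-Pucci argument of Błocki [B] and [Sz], in the parabolic form of Tso [Ts] used in [PT]. The test function of §2.2 comes from Chou-Wang [CW], Hou-Ma-Wu [HMW] and [Sz, STW]. The passage from $L^1$ compactness to $C^0$ compactness is modeled on the elliptic stability estimates of Cheng-Xu [CX] and Guo-Song [GS2], and the extrapolation of two solutions appears in [GS2]. Combining the Hou-Ma-Wu estimate with a modulus of continuity is the method of Chu and Liu [CL]; see also [HZZ]. Theorem 3 is a parabolic analogue of the sup-slope criterion of [GS1].

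The closest earlier works are [CL, GS2, GS3], which already avoid the Liouville theorem for elliptic equations. They rely on auxiliary Monge-Ampère equations, together with a regularization procedure or a separate gradient estimate. For the second order estimate in the general setting, [GS2] still quotes [Sz]. Its compactness argument also needs equicontinuous right hand sides, which is not known in advance for $\psi+\partial_tu$. Here there is no auxiliary equation, regularization procedure or separate gradient estimate. The second order estimate is proved in full, with no case analysis, perturbation of eigenvalues, or commutation of covariant derivatives.

## 2 A Priori Estimates

The admissible matrices form an open convex cone, stable under the addition of any $Q\geq0$. On this cone $F$ is smooth and concave, with $DF>0$ [CNS, Sp]. We take $u_0$ smooth for now, and treat $C^2$ data in §3. By standard parabolic theory, (1.1) then has a smooth admissible solution on a maximal interval $[0,T)$. Constants $C$ may depend on the data and on the subsolution, but never on time. We begin with three preliminary remarks.

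First, conditions (1) and (3) exclude $0\in\Gamma$. Averaging over permutations, we deduce that $\sum\lambda_i>0$ on $\Gamma$. Hence $|\lambda_k|\leq n\lambda_1$, and admissible functions satisfy $\Delta v\geq-C$, where $\Delta=\alpha^{j\bar k}\partial_j\partial_{\bar k}$. This has the classical consequence that
$$
\{v-\max_Xv:\ v\ \text{admissible}\}\ \text{ is relatively compact in }L^1(X). \tag{2.1}
$$
Indeed, $\Delta v$ has mean zero for a fixed smooth positive measure, provided by a Gauduchon metric, so it is bounded in $L^1$. Green's formula then bounds $v-\max v$ in $W^{1,1}$ (cf. [TW]).

Second, let $w$ be either $\partial_tu$ or the difference of two solutions. Then $w$ satisfies a linear parabolic equation with no term of order zero, so
$$
\min_Xw\ \text{ is non-decreasing in }t,\qquad \max_Xw\ \text{ is non-increasing in }t. \tag{2.2}
$$
In particular $|\partial_tu|\leq C$.

Third, let $v$ be a subsolution at level $b$. The pairs $(z,Q)$ in Definition 2 form a compact set, so the strict inequality there has a positive margin and survives $C^2$-small changes of $v$. We may thus take $v$ smooth. Replacing $(u,\chi,\psi)$ by $(u-v-bt,\ \chi+i\partial\bar\partial v,\ \psi+b)$, we arrange that $v=0$ and $b=0$. Then, for some $\delta,R>0$,
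$$
A_\delta:=A[0]-\delta I\ \text{ is admissible},\qquad F(A_\delta+Q)>\psi+2\delta\ \text{ for all }Q\geq0\text{ with }\operatorname{tr}Q\geq R. \tag{S}
$$
**Condition (S) is assumed throughout §2.**

### 2.1 $C^0$ Estimates

We call a smooth function $U(z,t)$ a *supersolution* if $\partial_tU\geq F(A[U])-\psi$ at those points where $A[U]$ is admissible. If $u'$ and $u''$ are solutions and $N\geq1$, then
$$
U=u''+N(u'-u'')\quad\text{is a supersolution.} \tag{2.3}
$$
Indeed $u'=\frac1NU+(1-\frac1N)u''$. Where $A[U]$ is admissible, concavity therefore gives
$$
F(A[U])\leq NF(A[u'])-(N-1)F(A[u''])=\partial_tU+\psi .
$$

**Lemma 1.** *There is a constant $\kappa>0$ with the following property. Let $U$ be any supersolution on $X\times[t_0-1,t_0]$ such that $U-\delta t$ attains its minimum at a point $(z_0,t_0)$. Then the set $\{U\leq U(z_0,t_0)+1\}$ has measure at least $\kappa$ in $X\times[t_0-1,t_0]$.*

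*Proof.* Take a holomorphic coordinate ball $\{|x|\leq1\}\subset\mathbf C^n=\mathbf R^{2n}$ centered at $z_0$, with bounds independent of $z_0$. Fix $0<\varepsilon\leq\min(\delta,1)$ with $\varepsilon\, i\partial\bar\partial|x|^2\leq\delta\alpha$, and set
$$
w=U-U(z_0,t_0)+2\delta(t_0-t)+\varepsilon|x|^2\ \geq\ \delta(t_0-t)+\varepsilon|x|^2 .
$$
With $D$ denoting real derivatives in $x$, put
$$
\Sigma=\{w\leq\varepsilon,\ D^2w\geq0,\ \partial_tw\leq0\},\qquad \Phi=(Dw,\ w-x\cdot Dw).
$$

Let $|p|<\varepsilon/2$ and $0<q<\varepsilon/2$. The function $w-p\cdot x-q$ is positive when $|x|=1$ or $t=t_0-1$, and negative at $(0,t_0)$. At the first time it has a zero, that zero lies in $\Sigma$ and is sent by $\Phi$ to $(p,q)$. A row operation shows that the Jacobian of $\Phi$ is $\partial_tw\,\det D^2w$. By the area formula,
$$
c_n\varepsilon^{2n+1}\leq\int_\Sigma|\partial_tw|\,\det D^2w\;dx\,dt. \tag{2.4}
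$$

On $\Sigma$ we have $\partial_tU\leq2\delta$ and $A[U]=A_\delta+Q$ with $Q\geq0$. Thus $A[U]$ is admissible there, and
$$
F(A_\delta)\leq F(A_\delta+Q)\leq\partial_tU+\psi\leq2\delta+\psi .
$$
This bounds $|\partial_tU|$, and by (S) it forces $\operatorname{tr}Q<R$. The non-negative matrix $D^2w$ then has bounded trace, and so is bounded. Hence the integrand in (2.4) is bounded independently of $U$, and the measure of $\Sigma$ is bounded below. Finally, $U-U(z_0,t_0)\leq w\leq1$ on $\Sigma$. Q.E.D.

**Lemma 2.** *Suppose that $T=\infty$ and that the constant $c$ in (1.3) is $0$. Then $u$ is bounded.*

*Proof.* Fix $t>0$, and let $m$ and $M$ be the minimum and maximum of $u(\cdot,t)-u_0$. By (2.2), $m\leq u(\cdot,s+t)-u(\cdot,s)\leq M$ for all $s\geq0$. Hence $km\leq u(\cdot,kt)-u_0\leq kM$ for all $k\in\mathbf N$. Since $\partial_tu$ is bounded, letting $k\to\infty$ gives $m\leq ct\leq M$. As $c=0$,
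$$
u(\cdot,t)-u_0\ \text{ has a zero on }X\text{ for each }t. \tag{2.5}
$$

Now let $(z_0,t_0)$ minimize $u(z,s)-\delta s$ over $X\times[0,t]$. We claim that $|u(\cdot,t_0)|\leq C$. For $t_0\leq1$ this follows from $|\partial_tu|\leq C$. For $t_0>1$, Lemma 1 and $|\partial_tu|\leq C$ show that $u(\cdot,t_0)\leq u(z_0,t_0)+C$ on a subset of $X$ of measure at least $\kappa$. Therefore, by (2.1),
$$
\kappa\Big(\max_Xu(\cdot,t_0)-u(z_0,t_0)-C\Big)\leq\int_X\Big(\max_Xu(\cdot,t_0)-u(\cdot,t_0)\Big)\alpha^n\leq C .
$$
So the oscillation of $u(\cdot,t_0)$ is bounded, and the claim follows from (2.5).

At a zero $z$ of $u(\cdot,t)-u_0$, minimality gives $u_0(z)-\delta t\geq u(z_0,t_0)-\delta t_0$. Thus $t-t_0\leq C$, and so $|u(\cdot,t)|\leq C$. Q.E.D.

**Lemma 3.** *Suppose that $T=\infty$ and $|u|\leq B$. Then $\{u(\cdot,t)\}_{t\geq0}$ is relatively compact in $C^0(X)$.*

*Proof.* It suffices to consider a sequence $t_j\to\infty$. Set $u_j(\cdot,t)=u(\cdot,t_j+t)$. The maps $t\mapsto u_j(\cdot,t)$ are uniformly Lipschitz, and by (2.1) they take values in a fixed compact subset of $L^1(X)$. By the Arzelà-Ascoli theorem, we may assume that $u_j$ converges in $L^1(X\times[-L,0])$ for every $L$.

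Fix $N\geq1$ and put $L=2+6NB/\delta$. Take $j,k$ so large that $t_j,t_k\geq L$ and
$$
\|u_j-u_k\|_{L^1(X\times[-L,0])}<\kappa/N. \tag{2.6}
$$
By (2.3), $U=u_k+N(u_j-u_k)$ is a supersolution, and $|U|\leq3NB$. By the choice of $L$, the minimum of $U-\delta t$ over $X\times[-L,0]$ is attained at a point $(z_0,t_0)$ with $t_0\geq-L+1$.

In view of (2.6), the set provided by Lemma 1 contains a point where $N|u_j-u_k|\leq1$. There $U\geq-B-1$, so $U(z_0,t_0)\geq-B-2$. Consequently
$$
U(\cdot,0)\geq U(z_0,t_0)-\delta t_0\geq-B-2,\qquad\text{and so}\qquad u(\cdot,t_j)-u(\cdot,t_k)\geq-\frac{2B+2}{N}.
$$
The roles of $j$ and $k$ can be exchanged, and $N$ is arbitrary. Hence the sequence $u(\cdot,t_j)$ is uniformly Cauchy. Q.E.D.

### 2.2 $C^2$ Estimates

**Lemma 4.** *Suppose that $|u|\leq B$ on $X\times[0,T']$, where $T'<T$, and let $P=1+\max_{X\times[0,T']}|\nabla u|^2$. Then $\lambda_1\leq CP$ on $X\times[0,T']$, where $C$ depends on $B$ but not on $T'$.*

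*Proof.* With $0<a<1$ and $\Lambda\geq1$ to be chosen, set
$$
G=\log\lambda_1+\frac aP|\nabla u|^2+\varphi,\qquad \varphi=\Lambda e^{B-u},\qquad \eta=\frac1{6\Lambda e^{2B}} .
$$
Note that $\Lambda\leq\varphi\leq1/(6\eta)$. Since the last two terms of $G$ are bounded, it suffices to bound $\lambda_1/P$ at a maximum point $(z_0,t_0)$ of $G$. We may assume that $t_0>0$ and that $\lambda_1\geq1/\eta$ there. Until $a$ and $\Lambda$ are fixed, all constants are independent of them.

Write $g=\chi+i\partial\bar\partial u$. Choose holomorphic coordinates centered at $z_0$ such that, at $(z_0,t_0)$,
$$
(\alpha_{j\bar k})=I,\qquad (g_{j\bar k})=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\qquad \partial_1\alpha_{j\bar k}=0\ \text{ for all }j,k. \tag{2.7}
$$
A linear change gives the first two conditions. The third, a variant of the normalization in [GL], follows from the substitution $z^k\mapsto z^k+\frac12c^k_{ij}z^iz^j$, with $c^k_{1j}=c^k_{j1}=-\partial_1\alpha_{j\bar k}$ and all other coefficients zero. The derivatives of $\alpha,\chi,\psi$ in these coordinates are uniformly bounded.

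We use ordinary partial derivatives, and represent $A[u]$ by the Hermitian matrix $A=\alpha^{-1/2}g\,\alpha^{-1/2}$. At $(z_0,t_0)$, where all computations are made, $DF(A)=\operatorname{diag}(f_1,\dots,f_n)$ with $0<f_1\leq\dots\leq f_n$. Set
$$
\mathcal L=\sum_kf_k\partial_k\partial_{\bar k}-\partial_t,\qquad \mathcal F=\sum_kf_k,
$$
$$
S_k=\lambda_k^2+\sum_j\big(|u_{jk}|^2+|u_{j\bar k}|^2\big),\qquad E=\sum_kf_kS_k .
$$
Observe that $f_k\lambda_k^2\leq E$ for each $k$.

**Estimate for $\mathcal L\varphi$.** Apply (S) with $Q=\operatorname{diag}(R,0,\dots,0)$. Since $F$ lies below its tangent plane at $A$,
$$
\psi+2\delta<F(A_\delta+Q)\leq F(A)+\sum_kf_k(-u_{k\bar k}-\delta)+Rf_1=\psi-\mathcal Lu-\delta\mathcal F+Rf_1 .
$$
Now $\mathcal L\varphi=\varphi\,(-\mathcal Lu+\sum f_k|u_k|^2)$ and $f_1\leq E/\lambda_1^2$. Hence
$$
\mathcal L\varphi\geq\delta\varphi\,(1+\mathcal F)+\varphi\sum_kf_k|u_k|^2-R\varphi\,\frac E{\lambda_1^2}. \tag{2.8}
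$$

**Estimate for $\mathcal L|\nabla u|^2$.** As $g$ is diagonal, $(\partial_jA)_{kk}=u_{jk\bar k}+O(1+|\lambda_k|)$. Differentiating (1.1) once thus gives $\mathcal Lu_j=\psi_j+\sum_kf_k\,O(1+|\lambda_k|)$. Expanding $|\nabla u|^2=\alpha^{j\bar l}u_ju_{\bar l}$, we find
$$
\mathcal L|\nabla u|^2=\sum_{j,k}f_k\big(|u_{jk}|^2+|u_{j\bar k}|^2\big)+\sum_kf_k\,O\big(P+\sqrt{PS_k}\big)+O(\sqrt P).
$$
The first sum is at least $E/3-C\mathcal F$, because $\lambda_k^2\leq2|u_{k\bar k}|^2+C$. Therefore
$$
\mathcal L|\nabla u|^2\geq\frac E4-CP(1+\mathcal F). \tag{2.9}
$$
We also have $\big|\partial_k|\nabla u|^2\big|^2\leq CP(S_k+P)$.

**Estimate for $\mathcal L\log g_{1\bar1}$.** By (2.7), $\partial_1A=\partial_1g$ and $\partial_1\partial_{\bar1}A=\partial_1\partial_{\bar1}g+O(\lambda_1)$. Since partial derivatives of $u$ commute,
$$
\partial_1\partial_{\bar1}g_{k\bar k}=\partial_k\partial_{\bar k}g_{1\bar1}+O(1),\qquad \partial_1g_{k\bar1}=\partial_kg_{1\bar1}+O(1). \tag{2.10}
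$$
We recall the standard formula [Sp]
$$
D^2F(H,H^*)=\sum_{j,k}f_{jk}H_{jj}\overline{H_{kk}}+\sum_{j\neq k}\frac{f_j-f_k}{\lambda_j-\lambda_k}|H_{jk}|^2 ,
$$
where the quotients are understood as limits when $\lambda_j=\lambda_k$. By concavity, the first sum and each term of the second are $\leq0$. Keep only the entries $H_{k1}$ of $H=\partial_1g$, and use $\lambda_1-\lambda_k\leq\lambda_1+|\lambda_k|$. Applying $\partial_1\partial_{\bar1}$ to (1.1) then gives
$$
\mathcal Lg_{1\bar1}\geq\frac1{\lambda_1}\sum_k\beta_k|\partial_1g_{k\bar1}|^2-C\lambda_1(1+\mathcal F),\qquad \beta_k=\frac{(f_k-f_1)\lambda_1}{\lambda_1+|\lambda_k|}\in[0,f_k].
$$

Let $\ell=\log g_{1\bar1}$ and $\ell_k=\partial_k\ell$. By (2.10) and $\lambda_1\geq1/\eta$,
$$
\lambda_1^{-2}|\partial_1g_{k\bar1}|^2=|\ell_k+O(\lambda_1^{-1})|^2\geq(1-\eta)|\ell_k|^2-C .
$$
It follows that
$$
\mathcal L\ell\geq-\sum_kb_k|\ell_k|^2-C(1+\mathcal F),\qquad b_k=f_k-(1-\eta)\beta_k\in[0,f_k]. \tag{2.11}
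$$
The next bound replaces the usual distinction of cases. We have $f_k-\beta_k\leq f_1+f_k|\lambda_k|/\lambda_1$ and $|\lambda_k|/\lambda_1\leq\eta+\lambda_k^2/(\eta\lambda_1^2)$. So, for every $k$,
$$
b_k\leq2\eta f_k+\frac{2E}{\eta\lambda_1^2}. \tag{2.12}
$$

**Conclusion.** Near $(z_0,t_0)$ we have $\ell-\log\alpha_{1\bar1}\leq\log\lambda_1$, with equality at the point. Hence the smooth function
$$
\tilde G=\ell-\log\alpha_{1\bar1}+\frac aP|\nabla u|^2+\varphi
$$
also has a maximum there, relative to times $t\leq t_0$. From $\partial_k\tilde G=0$ we obtain
$$
|\ell_k|^2\leq3\varphi^2|u_k|^2+\frac{Ca^2S_k}P+C .
$$
Multiply by $b_k$ and sum, using (2.12) on the first term and $b_k\leq f_k$ on the others:
$$
\sum_kb_k|\ell_k|^2\leq6\eta\varphi^2\sum_kf_k|u_k|^2+\frac{6\varphi^2P}{\eta}\,\frac E{\lambda_1^2}+\frac{Ca^2E}P+C\mathcal F .
$$
Since $6\eta\varphi\leq1$, the first term on the right is absorbed by the second term in (2.8). Adding (2.8), $a/P$ times (2.9), and (2.11), we arrive at
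$$
0\geq\mathcal L\tilde G\geq(\delta\varphi-C_0)(1+\mathcal F)+\Big(\frac a4-C_0a^2\Big)\frac EP-\Big(R\varphi+\frac{6\varphi^2P}{\eta}\Big)\frac E{\lambda_1^2},
$$
with $C_0\geq1$ independent of $a$ and $\Lambda$. Choose $a=1/(8C_0)$ and $\Lambda=1+C_0/\delta$. The first term is then positive. Dividing by $E>0$ gives $a/(8P)\leq CP/\lambda_1^2$, that is, $\lambda_1\leq CP$. Q.E.D.

### 2.3 $C^1$ and Higher Order Estimates

**Lemma 5.** *Suppose that $\{u(\cdot,t)\}_{0\leq t<T}$ is relatively compact in $C^0(X)$. Then $A[u]$ stays in a compact set of admissible matrices, and all derivatives of $u$ are bounded on $X\times[\tau,T)$ for each $\tau>0$.*

*Proof.* Let $\omega$ be a common modulus of continuity for the functions $u(\cdot,t)$. The interior $W^{2,p}$ estimate for $\Delta$ [GT, Theorem 9.11] and the Sobolev embedding, rescaled to balls of radius $r\leq r_0$, give
$$
\max_X|\nabla u|\leq C\Big(\frac{\omega(r)}r+r\max_X|\Delta u|\Big).
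$$
Let $M=\max_{X\times[0,T']}\lambda_1$, which we may assume large. Then $|\Delta u|\leq CM$, and Lemma 4 yields
$$
M\leq C'\Big(1+\frac{\omega(r)^2}{r^2}+r^2M^2\Big).
$$
With $r^2=1/(4C'M)$, this reads $M\leq C'+4C'^2\omega(r)^2M+M/4$. Once $M$ exceeds a constant depending only on $C'$, $r_0$ and $\omega$, we have $4C'^2\omega(r)^2\leq1/4$, and so $M\leq2C'$. Thus $\lambda[u]$ is bounded independently of $T'$. Since $f(\lambda[u])=\psi+\partial_tu$ is bounded too, condition (2) confines $A[u]$ to a compact set $\mathcal K$ of admissible matrices.

The rest is standard (cf. [TWWY, Ch]). By concavity,
$$
\partial_tu=\min_{A'\in\mathcal K}\big\{F(A')+DF(A')(A[u]-A')\big\}-\psi .
$$
In real local coordinates, this is an equation $\partial_tu=\inf_\nu\{a_\nu^{pq}(x)D_{pq}u+b_\nu(x)\}$. The $a_\nu$ are uniformly elliptic, and $a_\nu,b_\nu$ are uniformly bounded in $C^2$. For such equations, the Evans-Krylov theorem [K, W] bounds the interior $C^{2+\gamma,1+\gamma/2}$ norm of $u$, for some $\gamma>0$, in terms of these bounds and $\sup|u|$. Differentiating (1.1) and applying the Schauder estimates bounds the higher derivatives. Q.E.D.

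## 3 Proof of Theorems 1, 2 and 3

*Proof of Theorem 3.* We first prove existence for all time. Since $DF>0$, the function $u_0$ is a subsolution at level $\min_X(F(A[u_0])-\psi)$, so we can arrange (S). Suppose that $T<\infty$. As $\partial_tu$ is bounded, $u(\cdot,t)$ converges uniformly as $t\to T$. Then Lemma 5 applies, and the solution extends beyond $T$. Hence $T=\infty$.

Next, an admissible solution of (1.2) is itself a subsolution at level $c$, again because $DF>0$. Conversely, suppose that there is a subsolution at level $c$, and use it to arrange (S). This replaces $c$ by $0$. By Lemmas 2, 3 and 5, $u$ is bounded together with all its derivatives for $t\geq1$, and the linear equation for $\partial_tu$ is uniformly parabolic.

We conclude as in [Ca, G]. By the Krylov-Safonov Harnack inequality [KS], every non-negative solution $w$ of this linear equation on $X\times[t,t+1]$ satisfies
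$$
\max_Xw(\cdot,t+\tfrac12)\leq C\min_Xw(\cdot,t+1).
$$
Let $m(t)$ and $M(t)$ be the minimum and maximum of $\partial_tu(\cdot,t)$, and let $\theta=M-m$. Apply the inequality to $M(t)-\partial_tu$ and to $\partial_tu-m(t)$, and add. This gives $\theta(t)\leq C(\theta(t)-\theta(t+1))$, so $\theta$ decays exponentially. Since $u$ is bounded, (2.2) forces $m(t)\leq0\leq M(t)$, and hence $|\partial_tu|\leq\theta$. Therefore $u$ converges uniformly, and by Lemma 5 in $C^\infty$, to an admissible solution of $F(A[u_\infty])=\psi$.

Finally, suppose that $u_0$ is only $C^2$, and approximate it in $C^2$ by smooth admissible data. By (2.2) the corresponding solutions converge uniformly. On each finite time interval they therefore have a common bound and a common modulus of continuity, and Lemmas 4 and 5 apply to them with uniform constants. The limit is a solution, continuous for $t\geq0$ and smooth for $t>0$, with $\partial_tu\leq\max_X(F(A[u_0])-\psi)$. The preceding argument applies to it from time $1$ on. Q.E.D.

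As $\tilde u$ is unchanged when $u$ is replaced by $u-ct$, it remains only to find a subsolution at level $c$ in each case. We use Weyl's inequalities in the following form: for $Q\geq0$,
$$
\lambda(A+Q)=\lambda(A)+\mu,\qquad \mu_i\geq0,\qquad \sum_i\mu_i=\operatorname{tr}Q. \tag{3.1}
$$
It follows that an admissible $v$ is a subsolution at level $b$ as soon as
$$
\lim_{s\to\infty}f(\lambda[v]+se_i)>\psi+b\quad\text{on }X,\qquad 1\leq i\leq n. \tag{3.2}
$$
Indeed, by monotonicity and the compactness of $X$, the inequalities (3.2) hold for a single finite $s$. If $\operatorname{tr}Q=ns$, then some $\mu_i$ in (3.1) is at least $s$.

*Proof of Theorem 1.* In the unbounded case, $v=u_0$ satisfies (3.2) for every $b$. Q.E.D.

*Proof of Theorem 2.* Let $\delta,K$ be as in Definition 1, and let $Q\geq0$ have trace $nK$. The vector $\mu$ given by (3.1) for $A=A[\underline u]$ has $|\mu|\geq K$. So the number $\tau$ determined by the equation in Definition 1 must satisfy $\tau\leq-\delta$. In other words,
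$$
F(A[\underline u]+Q)\geq\psi+\partial_t\underline u+\delta. \tag{3.3}
$$

In case (a), we have $c\leq\sup\partial_tu\leq\max_X(F(A[u_0])-\psi)\leq\partial_t\underline u$. By (3.3), $\underline u(\cdot,0)$ is a subsolution at level $c$.

In case (b), the second inequality of the hypothesis gives $(1+C_1)\inf_X(u-h)\leq C_2$. Since $h$ is non-increasing, it follows that $c\leq0$. The average $v=\frac1L\int_0^L\underline u(\cdot,t)\,dt$ is admissible, and by (3.3) and concavity,
$$
F(A[v]+Q)\geq\psi+\delta+\frac{\underline u(\cdot,L)-\underline u(\cdot,0)}L .
$$
As $\underline u$ is bounded below, the right hand side exceeds $\psi$ for $L$ large. Thus $v$ is a subsolution at level $0$, and hence at level $c$. Q.E.D.

## 4 Applications to Geometric Flows

### 4.1 Flows with mixed Hessians

To apply Theorem 3, one needs only an upper bound for $c$. As an illustration, we recover the main application in [PT], stated there as Theorem 3. Write $\chi_u=\chi+i\partial\bar\partial u$ and $\sigma_j(\lambda[u])=\chi_u^j\wedge\alpha^{n-j}/\alpha^n$. A form is $k$-positive if its eigenvalues lie in $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$.

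**Corollary 1.** *Let $\alpha$ be Kähler, let $\chi$ be closed and $k$-positive, and let $1\leq l<k\leq n$. Given $c_1,\dots,c_l\geq0$, define $c_0$ by $c_0\int_X\chi^k\wedge\alpha^{n-k}=\sum_{j=1}^lc_j\int_X\chi^j\wedge\alpha^{n-j}$. Suppose that some $k$-positive form $\chi_v$ satisfies*
$$
kc_0\,\chi_v^{k-1}\wedge\alpha^{n-k}-\sum_{j=1}^ljc_j\,\chi_v^{j-1}\wedge\alpha^{n-j}>0. \tag{4.1}
$$
*Then the flow $\partial_tu=c_0-\sum_{j=1}^lc_j\sigma_j/\sigma_k$ with $u_0=0$ exists for all time. It converges in $C^\infty$, and the limiting form $\omega=\chi_{u_\infty}$ is $k$-positive and solves $c_0\,\omega^k\wedge\alpha^{n-k}=\sum_{j=1}^lc_j\,\omega^j\wedge\alpha^{n-j}$.*

*Proof.* Take $f=-\sum_{j=1}^lc_j\sigma_j/\sigma_k$ on $\Gamma_k$, and $\psi=-c_0$. By (4.1), the $c_j$ are not all zero. Conditions (1)–(3) hold because $(\sigma_k/\sigma_j)^{1/(k-j)}$ is concave, homogeneous and has positive partial derivatives, while $\sigma_j\geq\sigma_k^{j/k}$ [Sp]. The limit in (3.2) equals $-\sum_jc_j\,\partial_i\sigma_j/\partial_i\sigma_k$, so (4.1) is exactly (3.2) with $b=0$.

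Consider the functional $J=\int_0^1\int_Xu\,\chi_{su}^k\wedge\alpha^{n-k}\,ds$. By Stokes' theorem and the choice of $c_0$,
$$
\frac{dJ}{dt}=\int_X\partial_tu\ \chi_u^k\wedge\alpha^{n-k}=0 ,
$$
so $J\equiv0$. The measures $\chi_{su}^k\wedge\alpha^{n-k}$ are positive, so $u(\cdot,t)$ has a zero for each $t$. Hence $c\leq0$, and $u-ct$ converges by Theorem 3. The existence of these zeros then forces $c=0$. Q.E.D.

### 4.2 Concluding Remarks

By (2.2), the constant $c$ does not depend on $u_0$, and so neither does the convergence of the flow. The proof of Theorem 2 also shows that the first inequality in (b) is superfluous.

On the other hand, some lower bound on $\underline u$ is needed in (b). For any flow, one can add a constant to $\psi$ so that $\partial_tu\leq0$. For $N$ large, $\underline u=u_0-Nt$ and $h=0$ then meet all the other requirements. Yet the $J$-flow does not always converge [SW].
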